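\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\pr}{\partial}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\tn}[1]{|\mkern-1.5mu|\mkern-1.5mu|#1|\mkern-1.5mu|\mkern-1.5mu|}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the extension theorem]
{A short proof of the extension theorem\\ for the maximal constraint equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Czimek proved that a solution of the maximal constraint equations on the unit
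ball which is close to the Euclidean data in $H^2\times H^1$ extends to an
asymptotically flat solution on $\R^3$. The extension obeys a linear bound in
every higher Sobolev norm, and the smallness threshold does not depend on the
order of that norm. We give a short, self-contained proof of the full statement.

The proof rests on a closed formula for a tracefree fundamental solution of the
divergence equation supported in a cone, and on a family of equivalent norms in
which the relevant constants are independent of the number of derivatives. One
contraction argument then gives both the extension and all higher regularity
estimates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Initial data and the maximal constraint equations}

A spacelike hypersurface of a vacuum spacetime carries a Riemannian metric $g$
and a second fundamental form $k$. If its mean curvature vanishes, the Gauss and
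Codazzi equations give the \emph{maximal constraint equations}
\begin{equation}\label{eq:constraints}
R(g)=|k|_g^2,\qquad \Div_g k=0,\qquad \tr_g k=0,
\end{equation}
where $R(g)$ is the scalar curvature. The simplest solution on $\R^3$ is
$(e,0)$, with $e$ the Euclidean metric. Solutions that approach $(e,0)$ at
infinity are called \emph{asymptotically flat}.

\subsection{The extension problem and the main theorem}

The system \eqref{eq:constraints} has more unknowns than equations, which makes
the following question reasonable.

\medskip
\noindent\textbf{Extension problem.} \emph{Is a solution of
\eqref{eq:constraints} on the unit ball $B_1\subset\R^3$ the restriction of an
equally regular, asymptotically flat solution of comparable size?}
\medskip

Czimek \cite{Cz} answered this for small data, in order to localise the bounded
$L^2$ curvature theorem \cite{KRS}. His result is stated precisely in
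Theorem~\ref{thm:main}.

\begin{theorem}[Main theorem, rough version]
Every solution of \eqref{eq:constraints} on $B_1$ that is close to $(e,0)$ in
$H^2\times H^1$ has an asymptotically flat extension solving
\eqref{eq:constraints} on $\R^3$. For all integers $w\ge2$ at once, the weighted
$H^w\times H^{w-1}$ distance of the extension from $(e,0)$ is bounded linearly by
that of the data.
\end{theorem}

The purpose of this paper is a simpler proof. The closest earlier work is the
following.
\begin{itemize}
\item The proof in \cite{Cz} expands tensors in spherical harmonics and solves
Hodge systems, radial equations and exterior elliptic problems, with
corrections that cancel the Neumann data. It applies the implicit function
theorem to each of the two constraints and then iterates between them.
\item Mao and Tao \cite{MT}, following Oh and Tataru \cite{OT} and Reshetnyak
\cite{Re}, solve the constraints by Picard iteration with fundamental solutions
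supported in cones. Mao, Oh and Tao \cite{MOT} prove gluing and extension
results on annuli with solution operators of prescribed support. These two
papers do not impose $\tr_gk=0$.
\item Isett, Mao, Oh and Tao \cite{IMOT} construct such solution operators for a
large class of underdetermined systems, including the divergence of tracefree
symmetric tensors. They integrate an augmented system along curves and average
over the curves. They announce a companion paper with extension results for the
constraints, also at constant mean curvature. We have not seen that paper or the
text of the thesis \cite{Mao}, and make no comparison with either.
\end{itemize}

\noindent\textit{Comments on the result.}
\begin{enumerate}
\item The theorem is Czimek's. The general scheme used here, with conic kernels,
an angular partition of unity and a Picard iteration, is that of \cite{MT}.
\item Two things are needed to prove the full theorem by that scheme. The kernel
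for $k$ has to be tracefree, and the higher order bounds have to be linear under
a single smallness condition. (For comparison, the constant in the higher order
bound of \cite[Theorem 1.3]{MOT} depends on a higher norm of the data.) Our
contribution is a short treatment of these two points, in Steps A and B below.
It needs no augmented system, no Moser estimates and no regularity bootstrap.
\item No result of the papers above is used. The classical facts on which we
rely are listed in Section~\ref{sec:spaces}.
\end{enumerate}

\subsection{Strategy of the proof}

With $u=(g-e,k)$, write \eqref{eq:constraints} as $Lu+N(u)=0$, where $L$ is
linear and $N$ is at least quadratic. Let $u_0$ be a Sobolev extension of the
data, and let $S$ be a right inverse of $L$ that preserves vanishing on $B_1$. We
solve
\[
u=u_0-S\big(Lu_0+N(u)\big).
\]

\begin{itemize}
\item \textbf{Step A.} Let $\om=x/|x|$. For any $\psi$ homogeneous of degree
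$0$, the tensor
\[
\nabla^2\psi-(\Delta\psi)\,e+2(\Delta\psi)\,\om\otimes\om
\]
is tracefree, is supported where $\psi$ is, and has a point mass as its
divergence. This gives an explicit $S$.

\item \textbf{Step B.} We measure $n$ additional derivatives by giving those of
order $m$ the weight $\la^m/m!$. The factorials make the product estimates
uniform in $n$, and a small $\la$ does the same for the bounds on $L$ and $S$.
Choosing $\la$ in terms of $u_0$ makes the high norm of $u_0$ comparable to its
low norm. The same contraction argument therefore works for every $n$, and
undoing the weights gives the linear bound.
\end{itemize}

Both steps have classical ancestors. For $\psi=p\cdot\om$ with $p\in\R^3$, the
tensor in Step A is a multiple of the Bowen--York tensor \cite{BY}. General
constructions of divergence-free tracefree tensors on flat space are given in
\cite{DF,BK}, and tensors proportional to $\om\otimes\om$ are the radial stress
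fields of elasticity. The norms in Step B are truncated versions of Cauchy's
majorants, with $\la$ in the role of a semiclassical parameter.

Section~\ref{sec:prelim} introduces the norms and Section~\ref{sec:statement}
states the theorem. The operator $S$ is constructed in Section~\ref{sec:linear},
and the proof is completed in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}

We write $r=|x|$, $\om=x/r$ and $\jx=(1+r^2)^{1/2}$. Functions on the unit sphere
$\Sp$ are identified with functions on $\R^3\setminus\{0\}$ that are homogeneous
of degree $0$. The operators $\nabla,\Delta,\Div,\tr$ without a subscript are
Euclidean, and repeated coordinate indices are summed. Tensors are identified
with their Cartesian components. The norm of a tensor or a tuple is the sum of
the norms of its components.

Two parameters $n$ and $\la$ appear below. The constant in $A\lesssim B$ is
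\emph{independent of both}. A constant $C_n$ may depend on $n$, but not on $\la$.
Constants may also depend on kernels and cut-off functions, which are chosen once
and for all.

\subsection{Function spaces}\label{sec:spaces}

\begin{definition}[Weighted Sobolev spaces]
For an integer $w\ge0$ and $\delta\in\R$, let $H^w_\delta$ be the space of all
$f\in H^w_{loc}(\R^3)$ with
\[
\|f\|_{H^w_\delta}:=\sum_{|\beta|\le w}
\big\|\jx^{-\delta-3/2+|\beta|}\pr^\beta f\big\|_{L^2(\R^3)}<\infty .
\]
For $s\in\{0,1,2\}$ and an integer $n\ge0$, let $E^n_s:=H^{s+n}_{s-5/2}$ and
$E_s:=E^0_s$.
\end{definition}

These are the spaces of \cite{Cz}, where the equivalent weight $1+r$ is used.
They are complete, and $C_c^\infty(\R^3)$ is dense in them by truncation and
mollification. We have $\|f\|_{E_0}=\|\jx f\|_{L^2}$ and, up to universal
constants,
\begin{equation}\label{eq:recursive}
\|f\|_{E_s}\simeq\|\jx^{1-s}f\|_{L^2}+\|\nabla f\|_{E_{s-1}},\qquad s=1,2.
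\end{equation}

Apart from Plancherel's theorem and the contraction principle, we use the
following classical facts.
\begin{itemize}
\item \emph{Sobolev inequalities.} For $f\in C_c^\infty(\R^3)$, we have
$\|f\|_{L^6}\lesssim\|\nabla f\|_{L^2}$ and
$\|f\|_{L^\infty}\lesssim\|f\|_{L^6}+\|\nabla f\|_{L^6}$.
\item \emph{Hardy's inequality.} If $f\in C^1(\R^3)$ is $O(r^{-1})$ at infinity,
then $\|f/r\|_{L^2}\le2\|\nabla f\|_{L^2}$.
\item \emph{Point singularities.} If $f\in C^1(\R^3\setminus\{0\})$ satisfies
$f=O(r^{-1})$ and $\nabla f=O(r^{-2})$ near $0$, then its distributional gradient
on $\R^3$ is its pointwise gradient. Indeed, the boundary term on a sphere of
radius $r$ is $O(r)$.
\item \emph{Sobolev extension} \cite[Chapter VI, Theorem 5]{St}. There is one
linear operator $\mathcal E$ with $(\mathcal Ef)|_{B_1}=f$ that is bounded from
$H^w(B_1)$ to $H^w(\R^3)$ for every integer $w\ge0$. After multiplying by a
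cut-off function, we may assume that $\mathcal Ef$ is supported in $\{r\le2\}$.
\end{itemize}

\subsection{Norms depending on a parameter}

Let $\ZZ$ be the set of the twelve vectorfields $\pr_i$ and $x^j\pr_i$.

\begin{definition}\label{def:norms}
Let $n\ge0$ and $0<\la\le1$. For $f\in E^n_s$ and $0\le m\le n$, set
\[
[f]_{s,m}:=\max_{Z_1,\dots,Z_m\in\ZZ}\|Z_1\cdots Z_mf\|_{E_s},
\qquad
\tn{f}_s:=\sum_{m=0}^n\frac{\la^m}{m!}\,[f]_{s,m}.
\]
\end{definition}

The dependence of $\tn{\cdot}_s$ on $n$ and $\la$ is not displayed. Note that
$\|f\|_{E_s}\le\tn{f}_s$, with equality if $n=0$.

\begin{lemma}[Equivalence of norms]\label{lem:equiv}
It holds that
\[
C_n^{-1}\la^n\|f\|_{E^n_s}\le\tn{f}_s\le C_n\|f\|_{E^n_s}.
\]
\end{lemma}

\begin{proof}
The products of at most $w$ fields from $\ZZ$ have the same linear span as the
operators $x^\gamma\pr^\beta$ with $|\gamma|\le|\beta|\le w$. This follows by
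induction, because a product of $w$ fields equals one such operator with
$|\beta|=w$ modulo those of lower order, and each of them arises in this way.
Moreover, $\sum_{|\gamma|\le j}|x^\gamma|$ is comparable to $\jx^j$. Hence
$\|f\|_{H^w_\delta}$ is equivalent to the sum of all
$\|Z_1\cdots Z_mf\|_{H^0_\delta}$ with $m\le w$. Apply this with $w=s$ and
$w=s+n$, and use $\la^n\le\la^m\le1$ for $m\le n$.
\end{proof}

\begin{lemma}[Product estimates]\label{lem:product}
For $s\in\{0,1,2\}$,
\[
\tn{ff'}_s\lesssim\tn{f}_2\,\tn{f'}_s,
\qquad
\tn{ff'}_0\lesssim\tn{f}_1\,\tn{f'}_1 .
\]
\end{lemma}

\begin{proof}
By density, we may take $f,f'\in C_c^\infty(\R^3)$. Let first $n=0$. The Sobolev
inequalities, and interpolation between $L^2$ and $L^6$, give
\begin{equation}\label{eq:sobolev}
\|f\|_{L^3}+\|\jx f\|_{L^6}\lesssim\|f\|_{E_1},
\qquad
\|f\|_{L^\infty}\lesssim\|f\|_{E_2}.
\end{equation}
By H\"older's inequality, multiplication is bounded on $E_1\times E_1\to E_0$ and
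$E_2\times E_0\to E_0$. Using \eqref{eq:recursive} and
$\nabla(ff')=f'\nabla f+f\nabla f'$, we deduce that it is bounded on
$E_2\times E_1\to E_1$, and then on $E_2\times E_2\to E_2$.

Now let $n$ be arbitrary, and let $E_a\times E_b\to E_s$ be one of these four
maps, with norm $c$. By the Leibniz rule, $Z_1\cdots Z_m(ff')$ is a sum of $2^m$
products. In $\binom mj$ of them, exactly $j$ fields fall on $f$. Therefore
\[
\frac{\la^m}{m!}[ff']_{s,m}\le
c\sum_{j=0}^m\frac{\la^j}{j!}[f]_{a,j}\,
\frac{\la^{m-j}}{(m-j)!}[f']_{b,m-j}.
\]
Summing over $m\le n$ gives $\tn{ff'}_s\le c\,\tn{f}_a\tn{f'}_b$, with the same
constant $c$.
\end{proof}

\begin{lemma}[Linear estimates]\label{lem:linear}
Let $P:C_c^\infty(\R^3)\to C^\infty(\R^3)$ and $s,t$ be as in one of the
following cases.
\begin{enumerate}
\item $P$ is a constant vectorfield, $s\in\{1,2\}$ and $t=s-1$.
\item $Pf=\chi f$, where $\chi$ is smooth with
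$\pr^\beta\chi=O(\jx^{-|\beta|})$ for all $\beta$, and $s=t=0$.
\item $Pf=K*f$, where $K\in C^\infty(\R^3\setminus\{0\})$ is homogeneous of
degree $t-3$, with $t\in\{1,2\}$ and $s=0$.
\end{enumerate}
Then $P$ extends continuously to $E^n_s\to E^n_t$ for every $n\ge0$, and there
are numbers $\la_n\in(0,1]$ such that
\[
\tn{Pf}_t\lesssim\tn{f}_s\qquad\text{for }0<\la\le\la_n .
\]
\end{lemma}

\begin{proof}
By density, it suffices to prove the estimate for $f\in C_c^\infty(\R^3)$.

\smallskip
\textbf{The case $n=0$.} Only (3) needs an argument. Let first $t=1$. A dyadic
partition of unity gives $K(x)=\sum_{j\in\mathbb Z}2^{-2j}K_0(2^{-j}x)$ with
$K_0\in C_c^\infty(\R^3\setminus\{0\})$. Thus
$\widehat K(\xi)=\sum_j2^j\widehat{K_0}(2^j\xi)$. Since $\widehat{K_0}$ is a
Schwartz function, $\widehat K$ is a locally integrable function, smooth for
$\xi\ne0$, with
\[
|\widehat K(\xi)|\lesssim|\xi|^{-1},\qquad
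|\nabla\widehat K(\xi)|\lesssim|\xi|^{-2}.
\]
By Plancherel's theorem and Hardy's inequality in the variable $\xi$,
\begin{align*}
\|K*f\|_{E_1}
&\lesssim\|\widehat K\widehat f\|_{L^2}
 +\sum_i\|\xi_i\widehat K\widehat f\|_{H^1}\\
&\lesssim\big\||\xi|^{-1}\widehat f\big\|_{L^2}+\|\widehat f\|_{H^1}
 \lesssim\|\widehat f\|_{H^1}\lesssim\|f\|_{E_0}.
\end{align*}
If $t=2$, this estimate applies to $\nabla(K*f)=(\nabla K)*f$. Since
$K*f=O(r^{-1})$ at infinity, Hardy's inequality bounds the remaining term in
\eqref{eq:recursive}.

\smallskip
\textbf{The case $n\ge1$.} Each of the three classes is preserved by commutation
with fields $Z\in\ZZ$. Indeed, $\pr_i$ commutes with $\pr_l$ and with
convolutions, while
\begin{gather*}
[x^j\pr_i,\pr_l]=-\delta_{jl}\pr_i,\qquad [Z,\chi]=Z\chi,\\
x^j\pr_i(K*f)-K*(x^j\pr_if)=(x^jK)*\pr_if=\big(\pr_i(x^jK)\big)*f,
\end{gather*}
and $\pr_i(x^jK)$ has the same homogeneity as $K$. Consequently,
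$Z_1\cdots Z_mP-PZ_1\cdots Z_m$ is a finite sum of terms
$P'Z_{i_1}\cdots Z_{i_j}$, with $j<m$ and $P'$ in the class of $P$. Let $\|P\|$
be the norm of $P:E_s\to E_t$. The case $n=0$ gives
\[
[Pf]_{t,m}\le\|P\|\,[f]_{s,m}+C_m\sum_{j<m}[f]_{s,j}.
\]
Multiply by $\la^m/m!$ and sum over $m\le n$. Since $\la^m\le\la\cdot\la^j$ for
$j<m$, we get $\tn{Pf}_t\le(\|P\|+C_n\la)\tn{f}_s$. It remains to choose $\la_n$
with $C_n\la_n\le1$.
\end{proof}

The extensions of $P$ for different $n$ agree, because $E^n_s$ embeds
continuously into $E_s$. We apply Lemma~\ref{lem:linear} to finitely many fixed
operators only. From now on, $\la_n$ is the smallest of their thresholds, and
\emph{we always assume that $0<\la\le\la_n$}.

\section{Precise statement of the main theorem}\label{sec:statement}

The following is \cite[Theorem 3.1]{Cz}. The equations are understood almost
everywhere, through their expressions in Cartesian coordinates.

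\begin{theorem}[Main theorem, precise version]\label{thm:main}
There are a universal constant $\varepsilon>0$ and constants $C_w$, depending
only on $w$, with the following property. Let $(\bar g,\bar k)$ be a Riemannian
metric and a symmetric $2$-tensor that solve \eqref{eq:constraints} on $B_1$ and
satisfy
\begin{equation}\label{eq:small}
\|(\bar g-e,\bar k)\|_{H^2(B_1)\times H^1(B_1)}<\varepsilon .
\end{equation}
Then there are a Riemannian metric $g$ and a symmetric $2$-tensor $k$ that solve
\eqref{eq:constraints} on $\R^3$, coincide with $(\bar g,\bar k)$ on $B_1$, and
satisfy
\begin{equation}\label{eq:main}
\|(g-e,k)\|_{H^w_{-1/2}\times H^{w-1}_{-3/2}}
\le C_w\|(\bar g-e,\bar k)\|_{H^w(B_1)\times H^{w-1}(B_1)}
\end{equation}
for $w=2$, and for every integer $w\ge3$ for which the right-hand side is finite.
\end{theorem}

\section{The linearised constraint equations}\label{sec:linear}

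Let $X^n:=E^n_2\times E^n_1$ be the space of pairs $u=(h,k)$ of symmetric
$2$-tensors. For $w=n+2$, its norm is the one on the left of \eqref{eq:main}. Let
$Y^n:=E^n_0\times E^n_0\times E^n_1$ be the space of triples $(f,F,\tau)$, where
$f,\tau$ are functions and $F$ is a $1$-form. We write $\tn{\cdot}_X$ and
$\tn{\cdot}_Y$ for the norms on these spaces given by
Definition~\ref{def:norms}. With $g=e+h$, set
\begin{align*}
\Phi(u)&:=\big(R(g)-|k|_g^2,\ \Div_gk,\ \tr_gk\big),\\
Lu&:=\big(\pr_i\pr_jh_{ij}-\Delta\tr h,\ \Div k,\ \tr k\big),
\end{align*}
and $N(u):=\Phi(u)-Lu$. The main result of this section is the following.

\begin{theorem}[A right inverse that preserves vanishing on $B_1$]\label{thm:S}
There is a linear operator $S:Y^0\to X^0$ with the following properties.
\begin{enumerate}
\item \underline{Estimates.} For every $n\ge0$, $S$ maps $Y^n$ into $X^n$, and
$\tn{Sv}_X\lesssim\tn{v}_Y$.
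\item \underline{Surjectivity and support.} If $v\in Y^0$ vanishes on $B_1$, then
$LSv=v$, and $Sv$ vanishes on $B_1$.
\end{enumerate}
\end{theorem}

We first record the bounds for $L$ and $N$ that will be combined with it.

\subsection{Analysis of the constraint operator}

\begin{lemma}\label{lem:N}
We have $\tn{Lu}_Y\lesssim\tn{u}_X$ and $N(0)=0$. There is a universal
$\rho_0>0$ such that, if $\tn{u}_X,\tn{u'}_X\le\rho\le\rho_0$, then $e+h$ is a
Riemannian metric, $N(u)\in Y^n$, and
\[
\tn{N(u)-N(u')}_Y\lesssim\rho\,\tn{u-u'}_X .
\]
\end{lemma}

\begin{proof}
The bound for $L$ follows from Lemma~\ref{lem:linear}(1), and $N(0)=0$ is clear.
By Lemma~\ref{lem:product} and \eqref{eq:sobolev}, there is a universal $c\ge1$
such that $\tn{hh'}_2\le c\tn{h}_2\tn{h'}_2$ and $\|h\|_{L^\infty}\le c\tn{h}_2$
for matrix-valued $h,h'$. Let $\rho_0:=1/(2c)$. Then $g=e+h$ is positive definite
and
\[
q:=g^{-1}-e=\sum_{m\ge1}(-h)^m
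\]
converges in $E^n_2$. With $q'$ defined in the same way from $h'$,
\[
\tn{q}_2\le2\rho,\qquad
\tn{q-q'}_2\le\sum_{m\ge1}m2^{1-m}\tn{h-h'}_2=4\tn{h-h'}_2 .
\]

By the coordinate formulas for curvature and divergence, and the identity
$\pr g^{-1}=-g^{-1}(\pr h)g^{-1}$,
\begin{align*}
R(g)-|k|_g^2&=g^{ia}g^{jb}(\pr_i\pr_jh_{ab}-\pr_i\pr_ah_{jb})+Q_0,\\
(\Div_gk)_l&=g^{ij}\pr_ik_{jl}+Q_l,\\
\tr_gk&=g^{ij}k_{ij}.
\end{align*}
Here $Q_0,\dots,Q_3$ are quadratic forms in $U:=(\nabla h,k)$, with coefficients
polynomial in $g^{-1}$. Substitute $g^{-1}=e+q$. The linear terms are $Lu$. The
first two components of $N(u)$ are therefore fixed finite linear combinations of
monomials
\[
q^p\,\nabla U\quad(p\ge1),\qquad q^p\,U\,U\quad(p\ge0),
\]
where each letter stands for one of its components. The third component is
$q^{ij}k_{ij}$. By Lemma~\ref{lem:linear}(1),
$\tn{U}_1+\tn{\nabla U}_0\lesssim\tn{u}_X$, and likewise for differences.
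Lemma~\ref{lem:product} bounds each monomial, in the required norm, by the
product of the norms of its factors. Every monomial has at least two factors, so
changing one factor at a time proves the estimate.
\end{proof}

\subsection{Surjectivity at the Euclidean metric}

\subsubsection{Definition of the kernels}

For $\phi,\psi\in C^\infty(\Sp)$, define the symmetric tensors
\begin{align*}
A[\phi]&:=\frac{\phi}{r}\Big(\om\otimes\om-\frac12\,e\Big),\\
K[\psi]&:=\nabla^2\psi-(\Delta\psi)\,e+2(\Delta\psi)\,\om\otimes\om .
\end{align*}
They are smooth on $\R^3\setminus\{0\}$ and homogeneous of degrees $-1$ and $-2$.
They are supported in the closed cones over the supports of $\phi$ and $\psi$,
respectively.

\begin{lemma}[Fundamental solutions]\label{lem:kernels}
Let $\delta_0$ be the Dirac mass at the origin. As distributions on $\R^3$,
\[
L\big(A[\phi],K[\psi]\big)=
\Big(\delta_0\int_{\Sp}\phi,\ \ -4\,\delta_0\int_{\Sp}\psi\,\om,\ \ 0\Big).
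\]
\end{lemma}

\begin{proof}
For $\eta\in C_c^\infty(\R^3)$ and any $\phi\in C^\infty(\Sp)$, polar coordinates
give
\begin{align}
\int_{\R^3}\frac{\phi}{r}\,\om_i\om_j\,\pr_i\pr_j\eta
&=\int_{\Sp}\phi\int_0^\infty r\,\pr_r^2\eta\,dr
=\eta(0)\int_{\Sp}\phi,\label{eq:radial1}\\
-\int_{\R^3}\frac{\phi}{r^2}\,\om_i\om_j\,\pr_i\eta
&=-\int_{\Sp}\phi\,\om_j\int_0^\infty\pr_r\eta\,dr
=\eta(0)\int_{\Sp}\phi\,\om_j.\label{eq:radial2}
\end{align}
Since $A[\phi]-(\tr A[\phi])e=r^{-1}\phi\,\om\otimes\om$, the first component of
the claim is \eqref{eq:radial1}. The third is
$\tr K[\psi]=(1-3+2)\Delta\psi=0$.

For the second, note that the pointwise derivatives of $\psi$ up to order two are
also its distributional derivatives. Hence $\nabla^2\psi-(\Delta\psi)e$ is
divergence-free on all of $\R^3$. Since $\Delta\psi=r^{-2}\Delta_{\Sp}\psi$, we
can apply \eqref{eq:radial2} with $2\Delta_{\Sp}\psi$ in place of $\phi$. Using
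$\Delta_{\Sp}\om=-2\om$, we obtain
\[
\Div K[\psi]=2\,\delta_0\int_{\Sp}(\Delta_{\Sp}\psi)\,\om
=-4\,\delta_0\int_{\Sp}\psi\,\om .\qedhere
\]
\end{proof}

\subsubsection{Proof of surjectivity}

\begin{proof}[Proof of Theorem \ref{thm:S}]
Cover $\Sp$ by finitely many open caps $V_\nu$ of angular radius $\pi/4$, and let
$\Omega_\nu$ be the open cone over $V_\nu$. Any two points of
$\overline{\Omega_\nu}$ have a non-negative scalar product, so
\begin{equation}\label{eq:outward}
|y+z|\ge|y|\qquad\text{for }y,z\in\overline{\Omega_\nu}.
\end{equation}
Take a smooth partition of unity on $\Sp$ subordinate to the caps. Multiply it by
a smooth radial function that vanishes near $0$ and equals $1$ for $r\ge1$. This
gives functions $\chi_\nu$ as in Lemma~\ref{lem:linear}(2), supported in
$\Omega_\nu$, whose sum $\chi$ equals $1$ outside $B_1$.

Choose $\phi_\nu,\psi_{\nu,l}\in C_c^\infty(V_\nu)$, $l=1,2,3$, with
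\[
\int_{\Sp}\phi_\nu=1,\qquad -4\int_{\Sp}\psi_{\nu,l}\,\om_j=\delta_{jl}.
\]
This is possible because $\psi\mapsto\int_{\Sp}\psi\,\om$ maps
$C_c^\infty(V_\nu)$ onto $\R^3$. Indeed, a vector orthogonal to its range is
orthogonal to every point of $V_\nu$, and hence is zero.

For $v=(f,F,\tau)$, put $G:=F-\frac13d\tau$ and define
\[
Sv:=\Big(\sum_\nu A[\phi_\nu]*(\chi_\nu f),\ \
\frac13\,\tau e+\sum_{\nu,l}K[\psi_{\nu,l}]*(\chi_\nu G_l)\Big).
\]
Part (1) follows from Lemma~\ref{lem:linear}.

By Lemma~\ref{lem:kernels},
\[
LSv=\Big(\chi f,\ \frac13d\tau+\chi G,\ \tau\Big)
\]
for smooth compactly supported $v$, and by density for all $v\in Y^0$. Suppose
that $v$ vanishes on $B_1$. Then $\chi f=f$ and $\chi G=G$, so $LSv=v$. Moreover,
$\chi_\nu f$ and $\chi_\nu G_l$ vanish almost everywhere outside the open set
$\Omega_\nu\setminus\overline{B_1}$. As $E_0$ is a weighted $L^2$ space, they are
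limits in $E_0$ of functions in $C_c^\infty(\Omega_\nu\setminus\overline{B_1})$.
By \eqref{eq:outward}, the convolution of such a function with a kernel supported
in $\overline{\Omega_\nu}$ vanishes on $B_1$. Passing to the limit shows that
$Sv$ vanishes on $B_1$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Setup of the iterative scheme}

Extend the data componentwise to
$u_0=(h_0,k_0):=\mathcal E(\bar g-e,\bar k)$, and set
\[
\sigma_m^2:=\int_{\R^3}\langle\xi\rangle^{2m}
\Big(\langle\xi\rangle^4|\widehat{h_0}|^2
+\langle\xi\rangle^2|\widehat{k_0}|^2\Big)\,d\xi .
\]
Thus $\sigma_m$ is a norm of $u_0$ in $H^{m+2}(\R^3)\times H^{m+1}(\R^3)$. Since
$u_0$ is supported in $\{r\le2\}$, there are constants $c_m>0$ and $C_m$,
depending only on $m$, such that
\begin{gather}
[h_0]_{2,m}+[k_0]_{1,m}\le c_m\sigma_m,\label{eq:data1}\\
\sigma_m\le C_m\|(\bar g-e,\bar k)\|_{H^{m+2}(B_1)\times H^{m+1}(B_1)}.
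\label{eq:data2}
\end{gather}

We iterate the map
\[
\TT u:=u_0-S\big(Lu_0+N(u)\big),
\]
whose definition involves neither $n$ nor $\la$. By Theorem~\ref{thm:S}(1) and
Lemma~\ref{lem:N}, there are \emph{universal} constants $\kappa\ge1$ and
$\rho\in(0,\rho_0]$ such that, for $u_0,u,u'\in X^n$ with
$\tn{u}_X,\tn{u'}_X\le\rho$,
\begin{equation}\label{eq:contraction}
\tn{\TT 0}_X\le\kappa\tn{u_0}_X,\qquad
\tn{\TT u-\TT u'}_X\le\frac12\tn{u-u'}_X .
\end{equation}
By \eqref{eq:data2}, we can fix a universal $\varepsilon>0$ such that
\eqref{eq:small} implies
\begin{equation}\label{eq:eps}
4\kappa c_0\sigma_0\le\rho .
\end{equation}
This is the only condition on $\varepsilon$.

\subsection{Convergence of the iterative scheme}

\begin{proposition}\label{prop:fixed}
Let $n\ge0$ and $0<\la\le\la_n$. Assume that $u_0\in X^n$ and
\begin{equation}\label{eq:hyp}
\tn{u_0}_X\le2c_0\sigma_0 .
\end{equation}
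Then $\TT$ has exactly one fixed point $u$ in
\[
M_{n,\la}:=\big\{u\in X^n:\ \tn{u}_X\le\rho,\ u=u_0\text{ on }B_1\big\}.
\]
It satisfies $\Phi(u)=0$ on $\R^3$ and $\tn{u}_X\le4\kappa c_0\sigma_0$.
\end{proposition}

\begin{proof}
The set $M_{n,\la}$ is closed in $X^n$, and it contains $u_0$ by \eqref{eq:hyp}
and \eqref{eq:eps}. Let $u\in M_{n,\la}$. On $B_1$ we have
$Lu_0+N(u)=\Phi(\bar g-e,\bar k)=0$. By Theorem~\ref{thm:S}(2), it follows that
$\TT u=u_0$ on $B_1$ and
\begin{equation}\label{eq:LT}
L\TT u=-N(u)\qquad\text{on }\R^3 .
\end{equation}
Furthermore, by \eqref{eq:contraction}, \eqref{eq:hyp} and \eqref{eq:eps},
\begin{equation}\label{eq:Tbound}
\tn{\TT u}_X\le2\kappa c_0\sigma_0+\frac12\tn{u}_X\le\rho .
\end{equation}
Thus $\TT$ is a contraction of $M_{n,\la}$ and has a unique fixed point there.
For this fixed point, \eqref{eq:LT} reads $\Phi(u)=0$, and \eqref{eq:Tbound}
gives the bound.
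\end{proof}

For $n=0$ the parameter $\la$ plays no role, and we write $M_0$ for $M_{0,\la}$.
In this case \eqref{eq:hyp} holds by \eqref{eq:data1}. Let $u=(h,k)\in M_0$ be
the fixed point and let $g:=e+h$, which is a Riemannian metric by
Lemma~\ref{lem:N}. Then $(g,k)$ solves \eqref{eq:constraints} on $\R^3$ and
equals $(\bar g,\bar k)$ on $B_1$. The bound in Proposition~\ref{prop:fixed} and
\eqref{eq:data2} give \eqref{eq:main} for $w=2$.

\subsection{Higher regularity estimates}

Let $w=n+2\ge3$, and assume that the right-hand side of \eqref{eq:main} is
finite. If $\sigma_0=0$, then $u=0$ and there is nothing to prove. Otherwise
$0<\sigma_0\le\sigma_n<\infty$, and we choose
\[
\la:=\mu_n\Big(\frac{\sigma_0}{\sigma_n}\Big)^{1/n},
\qquad
\mu_n:=\min\Big\{\la_n,\ \frac{c_0}{c_1+\dots+c_n}\Big\}.
\]
H\"older's inequality gives $\sigma_m\le\sigma_0^{1-m/n}\sigma_n^{m/n}$, and
therefore $\la^m\sigma_m\le\mu_n\sigma_0$ for $1\le m\le n$. By \eqref{eq:data1},
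\[
\tn{u_0}_X\le c_0\sigma_0+\mu_n(c_1+\dots+c_n)\sigma_0\le2c_0\sigma_0 .
\]
Hence Proposition~\ref{prop:fixed} provides a fixed point of $\TT$ in
$M_{n,\la}$. Since $M_{n,\la}\subset M_0$, it is the solution $u$ that we have
already constructed. Thus $u\in X^n$, and by Lemma~\ref{lem:equiv},
\[
\|u\|_{X^n}\le C_n\la^{-n}\tn{u}_X
\le C_n\,\mu_n^{-n}\,\frac{\sigma_n}{\sigma_0}\cdot4\kappa c_0\sigma_0
=4\kappa c_0C_n\mu_n^{-n}\,\sigma_n .
\]
The factor in front of $\sigma_n$ depends only on $n$. Together with
\eqref{eq:data2}, this is \eqref{eq:main}, and Theorem~\ref{thm:main} is proved.
\qed

\end{document}
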